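\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks[1]

\begin{document}

\title[MHD shocks beyond the super-Alfv\'enic regime]{On three dimensional steady magnetohydrodynamics shocks with aligned fields beyond the super-Alfv\'enic regime}
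\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weng and Yang proved that the cylindrical transonic shock of the steady MHD equations with aligned fields is structurally stable when the flow is super-Alfv\'enic everywhere. We determine all field strengths for which their boundary value problem is well posed. The set can contain a second interval, and the problem is ill posed at every point outside it, even if a finite loss of derivatives is allowed. We then treat sub-Alfv\'enic inflows. If the gas crosses the Alfv\'en speed ahead of the shock, we leave the inflow direction free and again find the exact range of well-posedness. For all sufficiently strong fields we show that the shape of the shock front can be prescribed freely, in addition to the exit total pressure.
\end{abstract}

\keywords{MHD shock, trans-Alfv\'enic, sub-Alfv\'enic, symmetric positive system, Rankine-Hugoniot conditions.}
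\subjclass[2020]{35L67, 35M12, 76N10, 76W05}
\maketitle

\section{Introduction and main results}

Steady flows of an inviscid, perfectly conducting gas obey the magnetohydrodynamics (MHD) equations
\begin{equation*}
\begin{cases}
\Div(\rho\bu)=0,\qquad \Div\bh=0,\qquad \curl(\bu\times\bh)=0,\\
\Div(\rho\bu\otimes\bu-\bh\otimes\bh+\Pi I_3)=0,\\
\Div(\rho\bu B+\bh\times(\bu\times\bh))=0.
\end{cases}
\end{equation*}
Here $\rho$ is the density, $\bu$ the velocity, $\bh$ the magnetic field and $\Pi=P+\frac12|\bh|^2$ the total pressure. The gas is polytropic: $P=S\rho^\gamma$ with $\gamma>1$, and $B=\frac12|\bu|^2+\frac{\gamma P}{(\gamma-1)\rho}$. We study aligned fields, $\bh=\kappa\rho\bu$ with a scalar function $\kappa$. In terms of $\bw=(1-\kappa^2\rho)\bu$ the equations become
\begin{equation}\label{mhd}
\Div(\rho\bu)=\Div(\rho\bu B)=\Div(\rho\bu\kappa)=0,\qquad \Div(\rho\bu\otimes\bw+\Pi I_3)=0.
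\end{equation}
On a shock front with normal $\bn$ we require the Rankine-Hugoniot conditions
\begin{equation}\label{rh}
[\rho\bu\cdot\bn]=0,\qquad [(\rho\bu\cdot\bn)\bw+\Pi\bn]=0,\qquad [B]=[\kappa]=0,
\end{equation}
and that $S$ increases across the front.

The type of \eqref{mhd} depends on the Mach number $M$, where $M^2=\rho|\bu|^2/(\gamma P)$, and on the Alfv\'en number $A$, where $A^{-2}=\kappa^2\rho$. The system is hyperbolic where $(A^2-1)(M^2-1)(A^2+M^2-1)>0$; see \cite{Chu,Grad}. Where this product is negative, it is an elliptic system coupled to transport equations, and we call it \emph{elliptic} for short.

For the Euler equations, symmetric transonic shocks in divergent nozzles go back to Courant and Friedrichs \cite{CF}. Their structural stability was proved in two dimensions by Li, Xin and Yin \cite{LXY}. In three dimensions it was proved by Liu, Xu and Yuan \cite{LiuXY} under a structural condition, and by Weng and Xin \cite{WX} and Weng \cite{W} without it. Recent extensions cover relativistic and reacting gases \cite{WZ,ZZ}.

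For \eqref{mhd}, Weng and Yang \cite{WY} established the stability of the cylindrical shock when $A>1$ in the whole nozzle. In \cite{WY2} they studied two dimensional almost flat nozzles under the same restriction. They observed there that the other regimes may call for different boundary conditions, and left them open. These regimes are the subject of the present paper.

We use cylindrical coordinates $(r,y)$, $y=(\theta,x_3)$, and write $\bu=U_1\be_r+U_2\be_\theta+U_3\be_3$, $Z=(B,S,\kappa)$ and $\Psi=(U_1,U_2,U_3,Z)$. As in \cite{WY}, the nozzle is
\[
\Omega=\{r_1<r<r_2,\ |\theta|<\theta_0,\ |x_3|<1\},
\]
with the slip condition on the four walls. The background solution is the classical one.

\begin{proposition}[{\cite[Section 147]{CF}}]
For a given radial supersonic inflow and an exit pressure in a suitable interval, there is a unique cylindrically symmetric shock solution $\bar\cU=(\bar\Psi_-,\bar\Psi_+,r_s)$ with $r_1<r_s<r_2$. Here $\bar\Psi_\pm=(\bar U_\pm(r),0,0,\bar B,\bar S_\pm,\bar\kappa)$ and $\bar M_->1>\bar M_+$. The constant $\bar\kappa$ is arbitrary and does not affect the other quantities.
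\end{proposition}

Both branches extend smoothly a little beyond $r_s$. The density $\bar\rho_-$ decreases with $r$, while $\bar\rho_+$ and $\bar\rho_+(1-\bar M_+^2)$ increase. We fix the gas flow and vary $k=\bar\kappa^2$. The relevant thresholds are
\begin{gather*}
k_1=\frac1{\bar\rho_-(r_1)}<k_2=\frac1{\bar\rho_-(r_s)},\qquad
k_3=\frac1{\bar\rho_+(r_2)}<k_4=\frac1{\bar\rho_+(r_s)},\\
k_5=\frac1{\bar\rho_+(1-\bar M_+^2)}(r_2)<k_6=\frac1{\bar\rho_+(1-\bar M_+^2)}(r_s).
\end{gather*}
They also satisfy $k_3<k_5$ and $k_4<\min\{k_2,k_6\}$.

The supersonic branch is hyperbolic for $k<k_1$ and elliptic for $k>k_2$. For $k_1<k<k_2$ it is \emph{trans-Alfv\'enic}: it passes from elliptic to hyperbolic at a radius where $\bar A_-=1$. The subsonic branch is elliptic on all of $[r_s,r_2]$ exactly when $k\notin[k_3,k_6]$, and hyperbolic on all of it exactly when $k_4<k<k_5$. The hypothesis of \cite{WY} is $k<\min\{k_1,k_3\}$.

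We extend all functions by reflection in the walls. The component $U_2$ is odd across $\theta=\pm\theta_0$, the component $U_3$ is odd across $x_3=\pm1$, and $J_1=\be_r\cdot\curl\bw$ is odd across all walls. All other extensions are even. Then $y$ ranges over the torus $\T=(\mathbb R/4\theta_0\mathbb Z)\times(\mathbb R/4\mathbb Z)$, and all norms are those of the extended functions. This encodes the slip and compatibility conditions of \cite{WY}.

A \emph{solution} is a triple $\cU=(\Psi_-,\Psi_+,\xi)$ which satisfies \eqref{mhd} on both sides of the front $r=\xi(y)$, and the jump and entropy conditions on it. We flatten the two regions by
\begin{equation}\label{flat}
\Phi(t,y)=\Big(t+\frac{r_e-t}{r_e-r_s}\zeta(y),\,y\Big),\qquad \zeta=\xi-r_s,
\end{equation}
where $r_e=r_1$ upstream and $r_e=r_2$ downstream. Fix $\alpha\in(0,1)$ and put
\[
\|\cU-\cU'\|_l=\sum_\pm\|\Psi_\pm\circ\Phi-\Psi'_\pm\circ\Phi'\|_{C^{l,\alpha}}+\|\xi-\xi'\|_{C^{l+1,\alpha}}.
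\]
We consider four boundary value problems, with the following data.
\begin{center}
\begin{tabular}{c|c|c|c}
&at $r=r_1$&at $r=r_2$&on the front\\\hline
(P1)&$\Psi_-$&$\Pi_+$&none\\
(P2)&$|\bu_-|,\ Z_-$&$\Pi_+$&none\\
(P3)&$\Pi_-$&$\Psi_+$&none\\
(P4)&$|\bu_-|,\ Z_-,\ J_1$&$\Pi_+$&$\xi$ minus its mean
\end{tabular}
\end{center}
The problem of \cite{WY} is (P1). In (P2) only the direction of the inflow has been dropped from the data.

\begin{definition}\label{wp}
A problem is \emph{well posed} at $\bar\kappa$ if there are an integer $s\ge5$ and constants $\delta,\epsilon_0,C>0$ with the following properties.
\begin{enumerate}[(a)]
\item For all data within distance $\epsilon_0$ of the background data in $H^s(\T)$, there is exactly one solution with $\|\cU-\bar\cU\|_2\le\delta$.
\item For any two such data, $\|\cU-\cU'\|_1$ is at most $C$ times their $H^s$ distance.
\end{enumerate}
\end{definition}

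The main results are as follows. In every well posed case one can take $s=5$, and data at distance $\epsilon$ from the background data give $\|\cU-\bar\cU\|_2\le C\epsilon$.

\begin{theorem}[The sharp range]\label{T1}
Problem {\rm(P1)} is well posed if and only if $k<k_1$ and $k\notin[k_3,k_6]$.
\end{theorem}

\begin{theorem}[Trans-Alfv\'enic inflow]\label{T2}
Let $k_1<k<k_2$. Problem {\rm(P2)} is well posed if and only if $k\notin[k_3,k_6]$.
\end{theorem}

\begin{theorem}[Sub-Alfv\'enic inflow]\label{T3}
Let $k>k_2$. Problem {\rm(P3)} is well posed if and only if $k<k_5$. Problem {\rm(P4)} is well posed if $k>k_6$.
\end{theorem}

Thus, for all strong fields, the inflow data and the exit pressure determine only the mean position of a front of given shape, and every small corrugation occurs. The last theorem shows that the failure just above $k_3$ is a failure of existence.

\begin{theorem}[Rigidity]\label{T4}
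Let $k_3<k<\min\{k_4,k_5\}$. Every solution with $\Psi_-=\bar\Psi_-$ and $\|\cU-\bar\cU\|_1$ sufficiently small is cylindrically symmetric. In particular, no such solution has a nonconstant exit total pressure.
\end{theorem}

\begin{remark}
All the new ranges occur. If $\gamma=\frac53$ and $\bar M_-(r_s)=2$, then $k_2/k_6=\frac{192}{133}$, so $k_6<k_1$ when $r_1$ is close to $r_s$. For a fixed inflow and large $r_s$ one has $k_1<k_3$, because $\bar\rho_+\le C(\gamma)\bar\rho_-(r_s)\to0$. Theorem \ref{T2} then covers a trans-Alfv\'enic flow that ends in a fast shock. Finally, $k_2<k_5$ for weak shocks close to the exit.
\end{remark}

\begin{remark}
We take data in $H^5$, rather than in $C^{2,\alpha}$ as in \cite{WY}, because the hyperbolic and trans-Alfv\'enic flows are built by energy estimates. The free boundary problem itself is solved at the regularity of \cite{WY}; see Proposition \ref{free}.

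We do not give a well posed substitute for (P1) and (P2) when $k<k_2$ and $k\in[k_3,k_6]$. Nor do we give one when $k>k_2$ and $k\in[k_5,k_6]$, or when $k\in\{k_1,k_2\}$. All results concern steady flows and do not imply stability in time. Shocks with $k_4<k<k_2$ are not evolutionary \cite{FK}, and slow shocks in strong fields can be unstable \cite{FT}.
\end{remark}

The modified vorticity $\curl\bw$, and the reduction to an elliptic equation with a nonlocal term, come from \cite{WY,WX}. We replace the vorticity equation used there by Weber's classical transformation, with the regularity argument of Constantin \cite{Con}. The Alfv\'en surface is crossed with Friedrichs' symmetric positive systems \cite{Fr}. The favourable sign in the higher order estimates plays the role that positive acceleration plays for smooth transonic flows \cite{WX2}. The resonances behind the ill-posedness resemble those of the Dirichlet problem for the wave equation \cite{BD}.

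The paper is organized as follows. Section \ref{S2} reformulates the equations and the jump conditions. Section \ref{S3} constructs the hyperbolic and trans-Alfv\'enic flows. Section \ref{S4} proves the well-posedness statements, and Section \ref{S5} the negative ones.

\section{The reformulation of the shock problem}\label{S2}

We solve all problems for $y\in\T$ without imposing the reflection symmetries. The equations are invariant under the reflections, so uniqueness shows that symmetric data give symmetric solutions. Vector fields are identified with $1$-forms through the metric $\dd r^2+r^2\dd\theta^2+\dd x_3^2$. A bar without a subscript refers to the branch under consideration.

\subsection{Two forms of the steady MHD equations}
Write $\bu=q\be$ with $|\be|=1$, and set
\[
d_0=1-\kappa^2\rho,\quad d=1-\kappa^2\rho(1-M^2),\quad j=\rho q,\quad \omega=d_0q,\quad \Theta=\frac{\rho^{\gamma-1}}{\gamma-1}.
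\]
The density is a function of $(q,Z)$, and at fixed $Z$
\begin{equation}\label{dq}
\p_qj=\rho(1-M^2),\qquad \p_q\omega=d,\qquad \p_q\Pi=-jd.
\end{equation}
From $\dd P=\rho(\dd B-q\,\dd q-\Theta\,\dd S)$, $\Pi=P+\frac12\kappa^2j^2$ and $\omega=q-\kappa^2j$ we get
\begin{equation}\label{gibbs}
\dd\Pi+j\,\dd\omega=-\rho\Lambda\cdot\dd Z,\qquad \Lambda=(-1,\Theta,\kappa\rho q^2).
\end{equation}
The momentum equation is $\rho\bu\cdot\nabla\bw+\nabla\Pi=0$, and $\bu\cdot\nabla\bw=i_\bu\dd\bw+q\nabla\omega$. Hence, for $C^1$ flows with $q>0$, the system \eqref{mhd} is equivalent to
\begin{equation}\label{vort}
\Div(\rho\bu)=0,\qquad \bu\cdot\nabla Z=0,\qquad i_\bu\dd\bw=\Lambda\cdot\dd Z.
\end{equation}
(The transport of $S$ follows by contracting the last equation with $\bu$.) This is the form used in \cite{WY}.

Where $d\neq0$, we can use $\Pi$ in place of $q$ as an unknown. The component of the momentum equation along $\be$ follows from \eqref{gibbs} and $\be\cdot\nabla Z=0$. So \eqref{mhd} is also equivalent to
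\begin{equation}\label{pe}
\begin{cases}
\sigma_1\,\be\cdot\nabla\Pi+\Div\be=0,\\
\sigma_2\,(\be\cdot\nabla)\be+\nabla\Pi-(\be\cdot\nabla\Pi)\be=0,\\
\be\cdot\nabla Z=0,
\end{cases}
\qquad \sigma_1=\frac{M^2-1}{\rho q^2d},\quad \sigma_2=\rho q^2d_0.
\end{equation}
Put $\be=\sqrt{1-|v|^2}\,\be_r+v_1\be_\theta+v_2\be_3$ and $E_i=\p\be/\p v_i$, and multiply the second equation by $E_i$. The principal parts of the first three equations are then
\[
\sigma_1\be\cdot\nabla\Pi+\sum_iE_i\cdot\nabla v_i,\qquad E_i\cdot\nabla\Pi+\sigma_2\sum_l(E_i\cdot E_l)\,\be\cdot\nabla v_l\quad(i=1,2).
\]
Thus $Y=(p,v,z)=(\Pi-\bar\Pi,v,Z-\bar Z)$ solves a system
\begin{equation}\label{sym}
A^r(r,Y)\p_rY+A^y(r,Y)\cdot\nabla_yY+C(r,Y)Y=0.
\end{equation}
Its coefficients are smooth, also where $d_0=0$. The matrices $A^r,A^y$ are symmetric, and block diagonal with respect to $(p,v)$ and $z$.

Let $\mu=\bar\sigma_1\bar\sigma_2$. The background is hyperbolic where $\mu>0$ and elliptic where $\mu<0$. Since $\bar\Pi'=-1/(r\bar\sigma_1)$, at $Y=0$ we have
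\begin{equation}\label{coef}
\bar A^r=\diag(\bar\sigma_1,\bar\sigma_2,\bar\sigma_2,I_3),\qquad
\bar C=\diag\Big(\bar\sigma_1',\frac{1+\mu}{r\bar\sigma_1},\frac1{r\bar\sigma_1},0,0,0\Big)+\bar C_1.
\end{equation}
Here $\bar C_1$ only puts a linear function of $z$ into the first equation.

\subsection{The linearization of the Rankine-Hugoniot conditions}
Let $\bar\Psi$ be one branch and $\bar\Psi_o$ the other, and let $\be_S=(0,1,0)$. Define
\begin{gather*}
c_0=(\bar U_o-\bar U)(r_s)=(\bar\omega_o-\bar\omega)(r_s)\ne0,\qquad c_1=\frac{\bar U}{r\bar\Theta}(r_s)>0,\\
a(r)=\frac{\bar U\bar d}{1-\bar M^2},\qquad b(r)=c_1\frac{\bar\Theta}{\bar U}\,\frac{1+(\gamma-1)\bar M^2}{1-\bar M^2}.
\end{gather*}
The branch is elliptic where $a\bar\omega>0$. The function $b$ is positive downstream and negative upstream.

Dots denote first variations at the background. If $\dot B=\dot\kappa=0$, then $\dot j/\bar j=(1-\bar M^2)\dot q/\bar U-\dot S/((\gamma-1)\bar S)$. At fixed $j$ we have $\dot\Pi=\dot P=-\bar j\dot q-\bar\rho\bar\Theta\dot S$. Together with \eqref{dq} this gives
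\begin{equation}\label{pjs}
-\dot\Pi/\bar j=a\,\dot j/\bar j+(b/c_1)\dot S.
\end{equation}

\begin{lemma}\label{RH}
Assume $\bar d_0(r_s)\neq0$. Near $(\bar\Psi(r_s),\bar\Psi_o(r_s),\be_r)$, the conditions \eqref{rh} determine $\Psi$ as a smooth function of $(\Psi_o,\bn)$. Write $Z=\mathcal Z(\Psi_o,\bn)$. Then \eqref{rh} is equivalent to
\begin{equation}\label{rh2}
Z=\mathcal Z(\Psi_o,\bn),\qquad [\rho\bu\cdot\bn]=0,\qquad [\bw]\times\bn=0.
\end{equation}
For variations of $(\Psi_o,\bn)$ with $\dot Z_o=0$, one has $\dot{\mathcal Z}=-c_0c_1r_s(\dot j_o/\bar j)\,\be_S$.
\end{lemma}

\begin{proof}
The variation of $\bn$ is orthogonal to $\be_r$, so it enters only the tangential part of the linearized momentum condition. By \eqref{gibbs}, the other linearized conditions are
\[
[\dot j]=[\dot B]=[\dot\kappa]=0,\qquad [\bar\omega\dot j-\bar\rho\bar\Lambda\cdot\dot Z]=0.
\]
They determine $\dot Z$ and $\dot j$, hence $\dot q$, and they give the formula for $\dot{\mathcal Z}$. The tangential part determines $\bar d_0(\dot U_2,\dot U_3)$. So the implicit function theorem applies.

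For fixed $Z$ and $\bn$, the map $\bu\mapsto(\rho\bu\cdot\bn,\bw\times\bn)$ is locally injective, since $\bar M\ne1$ and $\bar d_0\neq0$. Hence \eqref{rh2} has the same unique solution as \eqref{rh}.
\end{proof}

The Fourier modes of the linearized problem will satisfy
\begin{equation}\label{ode}
\phi'=am+b\,\phi(r_s),\qquad \bar\omega\,m'=\lambda_n\phi,\qquad m(r_s)=0,
\end{equation}
where $\lambda_n(r)=n_1^2/r^2+n_2^2$ for the mode $e^{in\cdot y}$.

\begin{lemma}\label{comp}
Let $I$ be an interval with endpoint $r_s$, on the side of the branch, on which $a\bar\omega>0$. A solution of \eqref{ode} with $\phi(r_s)=0$ vanishes on $I$. If $\phi(r_s)=1$, then $\phi\ge1$ and $\phi'\ne0$ on $I$.
\end{lemma}

\begin{proof}
The first claim is uniqueness for ordinary differential equations. If $\phi(r_s)=1$, then $\phi'(r)=b(r)+a(r)\int_{r_s}^r\lambda_n\phi/\bar\omega$. As long as $\phi>0$, the first term has the sign of $r-r_s$, and the second has this sign or vanishes. So $\phi$ increases as $r$ moves away from $r_s$.
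\end{proof}

\subsection{Transform to a fixed boundary value problem}\label{S23}
Suppose that the branch is elliptic on the closed interval $I$ between $r_s$ and $r_e$, and let $D=I\times\T$. By \eqref{dq}, $\bu$ is a smooth function of $(\bw,Z)$ near the background. With $\Phi$ as in \eqref{flat}, we take as unknown
\[
X=(W,z,\zeta),\qquad W=\Phi^*(\bw-\bar\bw),\qquad z=(Z-\bar Z)\circ\Phi .
\]
Let $\|X\|_l=\|(W,z)\|_{C^{l,\alpha}(D)}+\|\zeta\|_{C^{l+1,\alpha}(\T)}$ and $\Xi_\delta=\{\|X\|_2\le\delta\}$, with $\delta$ small. A quantity $Q$ depending on $X\in\Xi_\delta$ is said to be $O(\varrho)$ if
\begin{equation}\label{size}
\|Q[X]\|_{C^{2,\alpha}}\le C\varrho,\qquad \|Q[X]-Q[X']\|_{C^{1,\alpha}}\le C\varrho\,\delta^{-1}\|X-X'\|_1,
\end{equation}
with $C$ independent of $\delta$. Sizes multiply under products. A smooth function of $(t,\zeta,\nabla\zeta,W,z)$ which vanishes to order $i$ at $X=0$ is $O(\delta^i)$.

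The constant $m_0=r\bar j$ is the background mass flux. Define a vector field $F$ on $D$ by
\[
\Phi^*(i_{\rho\bu}\mathrm{vol})=m_0\,i_F(\dd t\wedge\dd\theta\wedge\dd x_3).
\]
The continuity equation becomes $\p_tF^t+\Div_yF^y=0$. Put $p=(\Pi-\bar\Pi)\circ\Phi$. If $W=z=0$, then $p=0$ and $F=\p_t$ for every $\zeta$. Therefore \eqref{gibbs} and \eqref{pjs} give
\begin{equation}\label{exp}
\begin{cases}
p=-\bar jW_t-\bar\rho\bar\Lambda\cdot z+O(\delta^2),\\
F^t=1-p/(a\bar j)-\bb\cdot z+O(\delta^2),\\
F^y=\bar\omega^{-1}(t^{-2}W_\theta,W_{x_3})+O(\delta^2).
\end{cases}
\end{equation}
The coefficients are evaluated at $t$, and $\bb(t)$ is a smooth vector with $\bb\cdot\be_S=b/(ac_1)$.

Let $T=F/F^t=\p_t+O(\delta)$. The pull-back of the vector field $\bu$ is $\nu T$, with $\nu=\bar U+O(\delta)$. Since $\dd\bar\bw=0$, the last two equations in \eqref{vort} become
\begin{equation}\label{trans}
Tz=0,\qquad i_T\dd W=\nu^{-1}\Lambda\cdot\dd z .
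\end{equation}
We now integrate them. Let $r_0$ be an endpoint of $I$, and let $\iota$ be the inclusion of $\{t=r_0\}$. Define $\beta=y+\tilde\beta$ and $\tau=\int_{r_0}^t\bar\Lambda/\bar U+\tilde\tau$ by
\[
T\beta=0,\qquad T\tau=\Lambda/\nu,\qquad \tilde\beta=\tilde\tau=0\ \text{ on }t=r_0 .
\]
By characteristics, $\|g\|_{C^{l,\alpha}}\le C\|Tg\|_{C^{l,\alpha}}$ for $l=1,2$ whenever $g=0$ on $t=r_0$. We apply this with $l=2$ to $\tilde\beta$ and $\tilde\tau$, and with $l=1$ to the differences arising from two values of $X$. It follows that $\tilde\beta$ and $\tilde\tau$ are $O(\delta)$. Consequently, composition with $\beta$ preserves sizes.

\begin{lemma}\label{R}
There is a bilinear map $\mathcal R$ from pairs of functions on $D$ to $1$-forms on $D$ such that
\[
\|\mathcal R(f,g)\|_{C^{l,\alpha}}\le C\|f\|_{C^{l,\alpha}}\|g\|_{C^{l,\alpha}},\qquad l=1,2.
\]
If $g=0$ on $t=r_0$, then $f\,\dd g-\mathcal R(f,g)$ is the differential of a function that vanishes on $t=r_0$.
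\end{lemma}

\begin{proof}
Extend $f$ and $g$ to a flat three dimensional torus by a fixed bounded linear operator. Let $\mathcal R_0=\mathbb P(f\,\dd g)$, where $\mathbb P$ is the Leray projector. As in \cite{Con}, $\p_i\mathcal R_0=\mathbb P(\p_if\,\dd g-\p_ig\,\dd f)$, which gives the estimate for $\mathcal R_0$. We have $f\,\dd g=\mathcal R_0+\dd h_0$ for some function $h_0$. If $\iota^*g=0$, then $\dd_yh_0(r_0,\cdot)=-\iota^*\mathcal R_0$. So we take $\mathcal R=\mathcal R_0-\iota^*\mathcal R_0$, where the last form is extended independently of $t$. The required function is $h_0-h_0(r_0,\cdot)$.
\end{proof}

Given a $1$-form $\eta_0=\sum_i\eta_{0i}\dd y_i$ of class $C^{2,\alpha}(\T)$, set
\[
\eta=\sum_{i=1}^2\big\{(\eta_{0i}\circ\beta)\,\dd y_i+\mathcal R(\eta_{0i}\circ\beta,\tilde\beta_i)\big\}-\sum_{i=1}^3\mathcal R(z_i,\tilde\tau_i).
\]
If $\eta_0=O(\varrho)$, then $\eta=O(\varrho+\delta^2)$.

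\begin{lemma}[Equivalence]\label{weber}
For $X\in\Xi_\delta$ the following statements are equivalent.
\begin{enumerate}[(1)]
\item $X$ satisfies \eqref{trans}, $\iota^*z=z_0$, and $\iota^*W-\eta_0$ is exact.
\item For some $\phi\in C^{3,\alpha}(D)$,
\begin{equation}\label{rep}
z=z_0\circ\beta,\qquad W=\dd\phi-\bar U^{-1}(\bar\Lambda\cdot z)\,\dd t+\eta .
\end{equation}
\end{enumerate}
In this case $\iota^*W=\eta_0+\dd_y\phi(r_0,\cdot)$.
\end{lemma}

\begin{proof}
The two statements about $z$ are equivalent, so assume them. By Lemma \ref{R}, the form $\eta-\bar U^{-1}(\bar\Lambda\cdot z)\dd t$ differs from $W_0=\beta^*\eta_0-z\cdot\dd\tau$ by the differential of a function vanishing on $t=r_0$. We have $\iota^*W_0=\eta_0$ and $\dd W_0=\beta^*\dd\eta_0+\sum_i\dd\tau_i\wedge\dd z_i$. Hence $i_T\dd W_0=\nu^{-1}\Lambda\cdot\dd z$. So (2) implies (1) and the last assertion.

Conversely, assume (1). The $2$-form $\dd(W-W_0)$ is closed and is annihilated by $i_T$, so it is invariant under the flow of $T$. It vanishes on $t=r_0$, and hence everywhere. Thus $W-W_0$ is closed. It is exact because its pull-back to $t=r_0$ is exact. Finally, $\dd\phi\in C^{2,\alpha}$ by \eqref{rep}.
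\end{proof}

\section{The hyperbolic and the trans-Alfv\'enic flows}\label{S3}

The next lemma holds for either branch, with no restriction on the length of the interval.

\begin{lemma}\label{pos}
Let $\bar d>0$ on a compact interval. There is a smooth matrix $\Sigma(r)=\diag(\varpi I_3,Le^{-r}I_3)$, with $\varpi\bar\sigma_1>0$ and $L>0$, such that
\[
K=\tfrac12(\Sigma\bar C+\bar C^t\Sigma)-\tfrac12(\Sigma\bar A^r)'
\]
is positive definite. Moreover, $\mu'>0$ at every zero of $\mu$.
\end{lemma}

\begin{proof}
Put $V=1/\bar\rho$ and $N=V/(\bar M^2-1)$. Along the branch, $rV'=V+N$ and $V\,\dd\bar M^2/\dd V=(\gamma-1)\bar M^2+2$. Hence
\begin{equation}\label{NV}
N_V:=\frac{\dd N}{\dd V}=\frac{(2-\gamma)\bar M^2-3}{(\bar M^2-1)^2}\le\frac{\bar M^2-3}{(\bar M^2-1)^2}\le\frac18 .
\end{equation}
Furthermore,
\[
\mu=\frac{V-k}{k+N},\qquad 1+\mu=\frac{V+N}{k+N}=\frac{\bar M^2}{\bar d}>0,\qquad r\mu'=(1+\mu)(1-\mu N_V).
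\]
This proves the last assertion.

Take $\varpi=\bar\sigma_1e^{-\int\ell\,\dd r}$, with a function $\ell$ to be chosen. By \eqref{coef}, the $(p,v)$ block of $K$ is
\[
\tfrac12e^{-\int\ell}\diag\Big(\ell\bar\sigma_1^2,\ Q+\ell\mu,\ Q+\big(\ell-\tfrac2r\big)\mu\Big),
\]
where
\[
Q=\frac{2(1+\mu)}r-\mu'=\frac{(1+\mu)(1+\mu N_V)}r .
\]
At a point where $\mu\le0$ we have $\mu>-1$, so $Q>0$ by \eqref{NV}. There the block is positive for small $\ell>0$. At a point where $\mu>0$, it is positive for large $\ell$. The three inequalities are strict and affine in $\ell$, so a partition of unity gives a smooth admissible $\ell$.

The $z$ block of $K$ is $\frac12Le^{-r}I_3$, and the entries that couple the two blocks do not depend on $L$. It remains to take $L$ large.
\end{proof}

From now on \eqref{sym} is multiplied by $\Sigma$, and we keep the same names for its coefficients. The system remains symmetric. The diagonal matrix $\bar A^r$ now has positive entries in the $p$ and $z$ positions, and entries with the sign of $\mu$ in the $v$ positions.

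Let $\mathcal L_{\hat Y}$ be the linear operator in \eqref{sym} with coefficients evaluated at $\hat Y$. Consider a domain $\{\xi_1(y)<r<\xi_2(y)\}$, where $\xi_1,\xi_2$ are $C^1$ close to constants $r',r''$ with $\mu(r')<0<\mu(r'')$. If $\hat Y$ is small in $C^1$ and $\lambda\ge0$, multiplication by $Y$ and integration by parts give
\begin{equation}\label{L2}
\|Y\|_{L^2}+\|v\|_{L^2(r=\xi_1)}\le C\big(\|(\mathcal L_{\hat Y}+\lambda)Y\|_{L^2}+\|(p,z)\|_{L^2(r=\xi_1)}\big).
\end{equation}
Indeed, the boundary form on $r=\xi_2$ is positive, and the one on $r=\xi_1$ is at least $c|v|^2-C|(p,z)|^2$.

\begin{proposition}\label{up}
Consider one of the following cases:
\begin{enumerate}[(i)]
\item $k<k_1$, and $\Psi_-$ is given at $r=r_1$;
\item $k_1<k<k_2$, and $(|\bu_-|,Z_-)$ is given at $r=r_1$;
\item $k_4<k<k_5$, and $\Psi_+$ is given at $r=r_2$.
\end{enumerate}
Let the data be at a small distance $\epsilon$ from the background data in $H^5(\T)$. Then \eqref{mhd} has a solution from the given end to a fixed radius $r_*$ slightly beyond $r_s$, with $\|\Psi-\bar\Psi\|_{H^5}\le C\epsilon$. It depends Lipschitz continuously on the data in the $H^4$ norm.

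Any solution with the same data, which is defined up to a front and is $C^1$ close to the background together with its front, is a restriction of this one.
\end{proposition}

\begin{proof}
In cases (i) and (iii), $\bar\sigma_1$ and $\bar\sigma_2$ have the same sign on the whole interval. So \eqref{sym} is symmetric hyperbolic with $r$ as time, and $Y=0$ is a solution. The claims are then the standard theory of the Cauchy problem \cite{BS}.

In case (ii), $\bar d>0$, and $\mu$ has exactly one zero $r_A\in(r_1,r_s)$. By \eqref{dq}, prescribing the data amounts to prescribing $g=(p,z)|_{r=r_1}$. We first study the linear problem
\begin{equation}\label{lin}
(\mathcal L_{\hat Y}+\lambda)Y=f\ \text{ in }(r_1,r_*)\times\T,\qquad (p,z)|_{r=r_1}=g,
\end{equation}
where $\|\hat Y\|_{H^5}\le\delta$ and $\lambda\ge0$.

\textbf{Step 1.} We show that there is $\delta>0$, independent of $\lambda$, such that for $s=4,5$ every solution $Y\in H^s$ satisfies
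\begin{equation}\label{Hs}
\|Y\|_{H^s}\le C_\lambda(\|f\|_{H^s}+\|g\|_{H^s(\T)}),
\end{equation}
with $C_\lambda$ locally bounded in $\lambda$. Set
\begin{gather*}
\mathsf X_l=\sum_{|\varsigma|=s-l}\|\p_r^l\p_y^\varsigma Y\|_{L^2},\qquad \mathsf X_{-1}=0,\\
R=\|f\|_{H^s}+\|g\|_{H^s}+\delta\|Y\|_{H^s}+(1+\lambda)\|Y\|_{H^{s-1}}.
\end{gather*}
The constants in the rest of this step do not depend on $\lambda$. Let $\p=\p_r^l\p_y^\varsigma$ have order $s$. The background coefficients depend only on $r$, so the usual commutator estimates give
\begin{equation}\label{comm}
\|(\mathcal L_{\hat Y}+\lambda)\p Y+l(\bar A^r)'\p Y\|_{L^2}\le C(\mathsf X_{l-1}+R).
\end{equation}
For $l=0$, the inequality \eqref{L2} yields $\mathsf X_0\le CR$.

Let $l\ge1$. Applying $\p_r^{l-1}\p_y^\varsigma$ to the equation gives $\|\bar A^r\p Y\|_{L^2}\le C(\mathsf X_{l-1}+R)$. This bounds $\p(p,z)$ everywhere, and $\p v$ away from $r_A$. Choose a cutoff $\chi(r)$, equal to $1$ near $r_A$, on whose support the $v$ entries of $(\bar A^r)'$ are positive. This is possible because $\mu'(r_A)>0$.

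The bound just obtained controls $\chi'A^r\p Y$, so \eqref{comm} also holds with $\chi\p Y$ in place of $\p Y$. We pair this equation with $\chi\p Y$. The operator $\mathcal L_{\hat Y}+\lambda$ contributes at least $c\|\chi\p Y\|_{L^2}^2$. The $v$ part of the term with $l(\bar A^r)'$ is nonnegative, and its $(p,z)$ part is already bounded. Hence $\mathsf X_l\le C(\mathsf X_{l-1}+R)$.

These integrations by parts are justified by Friedrichs' mollifier lemma. One mollifies in $y$ when $l=0$, and in all variables for $\chi\p Y$. Induction on $l$ now gives $\|Y\|_{H^s}\le CR$. We fix $\delta$ so that $\delta\|Y\|_{H^s}$ is absorbed, and we remove $\|Y\|_{H^{s-1}}$ by interpolation and \eqref{L2}. This proves \eqref{Hs}.

\textbf{Step 2.} We solve \eqref{lin} for $\lambda=0$, using the following classical fact. Let $\mathcal L$ be a symmetric first order operator with smooth coefficients on a compact smooth domain. Assume that the boundary is noncharacteristic and that the boundary conditions are homogeneous, smooth and maximal nonnegative. Then for each $s$ there is $\lambda_s\ge0$ such that $(\mathcal L+\lambda_s)Y=f$ has a solution in $H^s$ for every smooth $f$. See \cite{Fr}; the fact also follows by Laplace transform from the regularity theorem of \cite{RM} for $\p_t+\mathcal L$.

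Let $\hat Y$ be smooth. At $r_*$ the matrix $A^r$ is positive, and no condition is imposed. At $r_1$ it has exactly two negative eigenvalues, and it is negative on $\{p=z=0\}$. So the fact applies. Consider the operators $\mathcal L_{\hat Y}+\lambda$, $0\le\lambda\le\lambda_5$, from the Banach space
\[
\{Y\in H^5:\ \mathcal L_{\hat Y}Y\in H^5,\ (p,z)|_{r=r_1}=0\}
\]
to $H^5$. They are uniformly bounded below by \eqref{Hs}. For $\lambda=\lambda_5$ the range is dense, so the operator is onto. By the method of continuity it is onto for $\lambda=0$.

A smooth $g$ is reduced to $g=0$ by subtracting an extension. General $\hat Y,g\in H^5$ are reached by approximation, using \eqref{Hs} and weak compactness.

\textbf{Step 3.} Let $Y^0=0$, and define $Y^{i+1}$ by $\mathcal L_{Y^i}Y^{i+1}=0$ with the boundary data $g$. By \eqref{Hs}, $\|Y^i\|_{H^5}\le C\epsilon\le\delta$ for all $i$. By \eqref{L2},
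\[
\|Y^{i+1}-Y^i\|_{L^2}\le C\epsilon\|Y^i-Y^{i-1}\|_{L^2}.
\]
So the sequence converges to a solution with the stated bound. Two solutions satisfy $\mathcal L_Y(Y-Y')=(\mathcal L_{Y'}-\mathcal L_Y)Y'$. Now \eqref{Hs} with $s=4$ gives the Lipschitz dependence, and \eqref{L2} on the region ahead of a front gives the uniqueness.
\end{proof}

\section{Proof of the well-posedness in Theorems \ref{T1}--\ref{T3}}\label{S4}

\begin{proposition}\label{free}
Let one branch be elliptic on the closed interval between $r_s$ and its end $r_e$. Let $\Psi_o$ be a flow defined in a fixed neighbourhood of $r=r_s$, and let $p_e$ be a function on $\T$, with
\[
\|\Psi_o-\bar\Psi_o\|_{C^{2,\alpha}}+\|p_e\|_{C^{2,\alpha}}\le\epsilon .
\]
There is $\delta_0>0$ such that, for small $\epsilon$, exactly one $X\in\Xi_{\delta_0}$ solves \eqref{mhd}, is joined to $\Psi_o$ by \eqref{rh}, and has $\Pi=\bar\Pi+p_e$ on $r=r_e$. It satisfies $\|X\|_2\le C\epsilon$. In the norm $\|\cdot\|_1$ it is a Lipschitz function of $(\Psi_o,p_e)\in C^{1,\alpha}$.
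\end{proposition}

\begin{proof}
We use Section \ref{S23} with $r_0=r_s$ and $\epsilon\le\delta\le\delta_0$.

\textbf{Step 1.} We reduce the problem to a scalar equation. Let $\iota_\xi(y)=(\xi(y),y)$, and define the following functions of $X$:
\[
z_0=\mathcal Z(\Psi_o\circ\iota_\xi,\bn)-\bar Z,\qquad \eta_0=\iota_\xi^*(\bw_o-\bar\bw_o),\qquad h=\int_{r_s}^{\xi}(\bar\omega_o-\bar\omega)\,\dd r .
\]
Let $m_0F_o\,\dd y$ be the mass flux of $\Psi_o$ through the front. By Lemma \ref{RH}, the jump conditions are
\[
z=z_0,\qquad F^t=F_o,\qquad \iota^*W=\eta_0+\dd_yh\qquad\text{on }t=r_s .
\]
Here $\eta_0$ and $F_o-1$ are $O(\epsilon)$. Since $\bar j'/\bar j=-1/r$, Lemma \ref{RH} also gives
\[
R_z:=z_0-c_1h\,\be_S=O(\epsilon+\delta^2),\qquad R_\zeta:=\zeta-h/c_0=O(\delta^2).
\]
The term $R_\zeta$ depends on $\zeta$ alone, so \eqref{size} holds for it with one more derivative.

Apply Lemma \ref{weber}, and fix the additive constant in $\phi$ by $\phi(r_s,\cdot)=h$. The equations \eqref{trans}, together with the first and third jump conditions, are then equivalent to
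\begin{equation}\label{upd}
\begin{cases}
\zeta=\phi(r_s,\cdot)/c_0+R_\zeta,\qquad z=(c_1\phi(r_s,\cdot)\be_S+R_z)\circ\beta,\\
W=\dd\phi-\bar U^{-1}(\bar\Lambda\cdot z)\,\dd t+\eta .
\end{cases}
\end{equation}
Put $m=(\p_t\phi-b\,\phi(r_s,\cdot))/a$ and $\Delta_t=t^{-2}\p_\theta^2+\p_{x_3}^2$. Inserting \eqref{upd} into \eqref{exp}, we obtain
\begin{gather*}
p=-\bar j\p_t\phi+R_p,\qquad F^y=\bar\omega^{-1}(t^{-2}\p_\theta\phi,\p_{x_3}\phi)+R^y,\\
F^t=1+m+R^t-\bb\cdot(z_0\circ\beta-z_0).
\end{gather*}
The terms $R_p,R^t,R^y$ are made up of $\eta$, $R_z$ and the remainders in \eqref{exp}. They are functions of $X$ of size $O(\epsilon+\delta^2)$. The continuity equation and the two remaining boundary conditions now read
\begin{equation}\label{ell}
\begin{cases}
\p_tm+\bar\omega^{-1}\Delta_t\phi=f&\text{in }D,\\
m=g_s&\text{on }t=r_s,\\
\p_t\phi=g_e&\text{on }t=r_e,
\end{cases}
\end{equation}
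where $g_s=F_o-1-R^t$, $g_e=(R_p-p_e)/\bar j$, and
\[
f=-\p_tR^t-\Div_yR^y+\bb'\cdot(z_0\circ\beta-z_0)+\bb\cdot(\nabla z_0\circ\beta)\,\p_t\tilde\beta .
\]
Clearly $g_s$ and $g_e$ are $O(\epsilon+\delta^2)$. We have $z_0=O(\delta)$, $\tilde\beta=O(\delta)$ and
\[
z_0\circ\beta-z_0=\int_0^1\nabla z_0(y+\varrho\tilde\beta)\,\tilde\beta\,\dd\varrho .
\]
So $f$ satisfies \eqref{size}, with size $\epsilon+\delta^2$, in the norms $C^{1,\alpha}$ and $C^{0,\alpha}$.

\textbf{Step 2.} We show that, for $l=1,2$, the linear problem \eqref{ell} is an isomorphism from $\phi\in C^{l+1,\alpha}(D)$ to $(f,g_s,g_e)\in C^{l-1,\alpha}(D)\times C^{l,\alpha}(\T)^2$.

Since $a\bar\omega>0$, the principal part is a Neumann problem for a uniformly elliptic operator. All terms containing $\phi(r_s,\cdot)$ are compact. By Schauder theory \cite{ADN}, the problem is Fredholm of index zero.

The Fourier coefficients of an element of the kernel solve \eqref{ode} with $\phi'(r_e)=0$. By Lemma \ref{comp} they all vanish, including the one with $n=0$. So the kernel is trivial.

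\textbf{Step 3.} Given $\hat X\in\Xi_\delta$, evaluate $\beta,\eta,R_z,R_\zeta,f,g_s,g_e$ at $\hat X$. Solve \eqref{ell}, and define $X=\mathcal T\hat X$ by \eqref{upd}. By Step 1, the fixed points of $\mathcal T$ are exactly the solutions in $\Xi_\delta$. By Step 2 and \eqref{size},
\[
\|\mathcal T\hat X\|_2\le C(\epsilon+\delta^2),\qquad \|\mathcal T\hat X-\mathcal T\hat X'\|_1\le C(\epsilon/\delta+\delta)\|\hat X-\hat X'\|_1 .
\]
We may assume $C\ge1$ and $\delta_0\le1/(4C)$. For $4C\epsilon\le\delta\le\delta_0$, the map $\mathcal T$ is a contraction of $\Xi_\delta$, which is complete for $\|\cdot\|_1$. The choice $\delta=4C\epsilon$ gives existence and the estimate, and $\delta=\delta_0$ gives uniqueness.

Finally, a change of size $\epsilon'$ in $(\Psi_o,p_e)\in C^{1,\alpha}$ changes $z_0,\eta_0,F_o$ by at most $C\epsilon'$ in $C^{1,\alpha}$. It therefore changes $\mathcal T\hat X$ by at most $C\epsilon'$ in $\|\cdot\|_1$. This gives the Lipschitz dependence of the fixed point.
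\end{proof}

\begin{proof}[Well-posedness of {\rm(P1)}, {\rm(P2)} and {\rm(P3)}]
In the ranges stated for (P1) and (P2), Proposition \ref{up} gives the upstream flow, and the downstream branch is elliptic. In the range $k_2<k<k_5$ stated for (P3), Proposition \ref{up}(iii) gives the downstream flow, and the upstream branch is elliptic.

In three dimensions, $H^5\subset C^{2,\alpha}$ and $H^4\subset C^{1,\alpha}$. So Proposition \ref{free} gives the front and the flow on the other side. Uniqueness and Lipschitz dependence follow from the two propositions. The entropy condition is strict for the background, and therefore persists.
\end{proof}

\begin{proof}[Well-posedness of {\rm(P4)}]
Let $k>\max\{k_2,k_6\}$, so that $a_\pm<0$ and $\bar\omega_\pm<0$ everywhere. The quantities $c_0,c_1,b$ refer to the downstream branch and are positive. Write $\zeta=\zeta_0+\zeta_*$, where $\zeta_*$ is the given part and $\zeta_0\in\mathbb R$. The unknown is now $X=(W_\pm,z_\pm,\zeta_0)$, and the data have size $\epsilon\le\delta$.

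\textbf{Step 1.} Let $\psi$ be the solution with mean zero of $(\p_\theta^2+\p_{x_3}^2)\psi=r_1J_1$. Put $\eta_{0-}=\p_\theta\psi\,\dd x_3-\p_{x_3}\psi\,\dd\theta$. A closed $1$-form on $\T$ that is invariant under the reflections has zero periods. So, for symmetric flows, the condition on $J_1$ says that $W_-|_{t=r_1}-\eta_{0-}$ is exact. We impose it in this form. By \eqref{dq}, the other inflow data prescribe $p_-$ and $z_-=z_{0-}$ on $t=r_1$.

Apply Lemma \ref{weber} upstream with $r_0=r_1$. It gives \eqref{rep} with a potential $\phi_-$ and with $\eta_-=O(\epsilon+\delta^2)$. In particular,
\begin{equation}\label{upE}
z_-=z_{0-}\circ\beta_-=O(\epsilon),\qquad F_-^t=1+m_-+O(\epsilon+\delta^2),\qquad m_-:=\p_t\phi_-/a_- .
\end{equation}
Apply the lemma downstream with $r_0=r_s$, with $z_{0+}=\mathcal Z(\Psi_-,\bn)-\bar Z$, and with $\eta_{0+}$ the pull-back of $\eta_-$ to $t=r_s$. The jump condition for $\bw$ becomes $\phi_+-\phi_-=h+\text{const}$ on $t=r_s$. We normalize the potentials by choosing the constant to be $-c_0\zeta_0$ and by requiring $\int_\T\phi_-(r_1,y)\,\dd y=0$.

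To first order, the relative variation of $j_-$ on the front is $F_-^t-1-\zeta/r_s$. We expand $z_{0+}$ by Lemma \ref{RH}, and substitute \eqref{upE} in the linear terms. This gives
\[
z_{0+}=c_1\mathsf s\,\be_S+R_z,\qquad \mathsf s:=c_0\big(\zeta_0-r_sm_-(r_s,\cdot)\big),
\]
where $R_z$ is a function of $X$ of size $O(\epsilon+\delta^2)$. Put $m_+=(\p_t\phi_+-b\,\mathsf s)/a_+$. As in Step 1 of Proposition \ref{free}, the remaining equations are
\begin{equation}\label{tr}
\begin{cases}
\p_tm_\pm+\bar\omega_\pm^{-1}\Delta_t\phi_\pm=f_\pm,\\
\p_t\phi_-(r_1,\cdot)=g_1,\qquad \p_t\phi_+(r_2,\cdot)=g_2,\qquad \int_\T\phi_-(r_1,y)\,\dd y=0,\\
\phi_+-\phi_-=g_3,\qquad m_+-m_-=g_4\qquad\text{on }t=r_s .
\end{cases}
\end{equation}
The right-hand sides are $O(\epsilon+\delta^2)$, with one derivative less for $f_\pm$ and one more for $g_3=h-c_0\zeta_0$. The estimate of $f_+$ uses only that $z_{0+}=O(\delta)$.

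\textbf{Step 2.} We show that \eqref{tr} is uniquely solvable for $(\phi_\pm,\zeta_0)\in C^{l+1,\alpha}\times\mathbb R$, $l=1,2$. The principal part of the last condition is
\[
\p_t\phi_+=\frac{a_+-c_0r_sb}{a_-}\,\p_t\phi_- ,
\]
and the factor is a positive constant. Multiply the upstream equation, normalized to have leading term $\p_t^2\phi_-$, by this constant. The principal part is then the transmission problem for an elliptic operator in divergence form with piecewise smooth coefficients.

With a negative zero order term added, this problem is uniquely solvable by the Lax-Milgram lemma. The Schauder estimates follow from \cite{ADN} after reflecting one side in $t=r_s$. The term with $\mathsf s$ in the interior equation is compact. The unknown $\zeta_0$ is balanced by the normalization of $\phi_-$. Hence \eqref{tr} has index zero.

Consider a Fourier coefficient of an element of the kernel. The functions $\phi$ and $m$ are continuous at $r_s$, and $m(r_1)=0$. For $n=0$ we get $m\equiv0$, and then $0=\phi'(r_2)=b(r_2)c_0\zeta_0$. So $\zeta_0=0$ and $\phi$ is constant, hence zero.

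For $n\ne0$, the coefficient vanishes identically if $\phi(r_1)=0$. Otherwise assume $\phi(r_1)=1$. As long as $\phi>0$ we have $m'=\lambda_n\phi/\bar\omega<0$, so $m<0$. Then $\phi'=a_-m>0$ upstream, and $\phi'=a_+m-c_0r_sb\,m(r_s)>0$ downstream. This contradicts $\phi'(r_2)=0$. So the kernel is trivial.

\textbf{Step 3.} Given $\hat X$, evaluate $\beta_\pm$, $\eta_\pm$, $R_z$ and the right-hand sides at $\hat X$, and solve \eqref{tr}. Set $z_-=z_{0-}\circ\beta_-$ and $z_+=(c_1\mathsf s\,\be_S+R_z)\circ\beta_+$, and define $W_\pm$ by \eqref{rep}. By Step 1, the fixed points of this map are exactly the solutions. By Step 2, it satisfies the two inequalities in Step 3 of Proposition \ref{free}. The conclusion follows as there.
\end{proof}

\section{Proof of the ill-posedness and of Theorem \ref{T4}}\label{S5}

\subsection{Cauchy data at an elliptic end}

\begin{lemma}\label{cauchy}
Suppose that the background is elliptic at an end $r=r_e$. Then there are smooth values of $\Psi$ on $r=r_e$, arbitrarily close to the background in every $H^s$, which are not attained by any $C^{2,\alpha}$ solution of \eqref{mhd} in a one-sided neighbourhood of that end.
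\end{lemma}

\begin{proof}
Prescribe $Z=\bar Z$ and $\bu=(\bar U(r_e)+\epsilon q_0(x_3))\be_r$, where $q_0$ is smooth, even across the walls, and not analytic. Suppose that a solution exists. Near $r=r_e$, \eqref{vort} gives $Z=\bar Z$ and $i_\bu\dd\bw=0$. The pull-back of $\bw$ to $r=r_e$ vanishes. As in Lemma \ref{weber}, it follows that $\bw=\nabla\varphi$ with $\varphi=0$ on $r=r_e$.

The flux $\rho\bu$ is an analytic function of $\bw$. By \eqref{dq}, its symmetric Jacobian has the eigenvalues $\rho(1-M^2)/d$, $\rho/d_0$ and $\rho/d_0$, which have the same sign. So $\Div(\rho\bu)=0$ is an analytic elliptic equation for $\varphi$.

By Morrey's theorem \cite{Mo}, a $C^{2,\alpha}$ solution of such an equation with analytic Dirichlet data on an analytic boundary is analytic up to that boundary. Thus $q_0$ is analytic, a contradiction.
\end{proof}

Hence (P1) is not well posed for $k>k_1$, and (P3) is not well posed for $k>k_5$. The same holds at $k=k_1$ and at $k=k_5$, respectively, because a slight increase of $|\bar\kappa|$ is a small perturbation of the data. This completes the proof of Theorem \ref{T3}.

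\subsection{The linearized downstream problem}
From now on bars refer to the subsonic branch, and $k\neq k_4$. We linearize the problem with $\Psi_-=\bar\Psi_-$. Put
\[
m=\dot j/\bar j,\qquad p=\dot\Pi,\qquad v=(\dot U_2,\dot U_3)/\bar U,\qquad \psi=\bar\omega\,(rv_1,v_2).
\]
The transport, continuity and tangential momentum equations, together with Lemma \ref{RH}, give
\begin{equation}\label{lp}
\begin{cases}
\p_r\dot Z=0,\qquad \p_rm+r^{-1}\p_\theta v_1+\p_{x_3}v_2=0,\qquad \bar j\,\p_r\psi+\nabla_yp=0,\\
m=0,\qquad \dot Z=c_0c_1\dot\zeta\,\be_S,\qquad \psi=c_0\nabla_y\dot\zeta\qquad\text{on }r=r_s .
\end{cases}
\end{equation}
Set $\phi=c_0\dot\zeta-\int_{r_s}^rp/\bar j$. Then $\psi=\nabla_y\phi$, and by \eqref{pjs} the Fourier coefficients $(\phi_n,m_n)$ solve \eqref{ode}. No division by $\bar d$ or $\bar d_0$ has been used.

\begin{lemma}\label{alf}
Let $k_3<k<k_4$. For every weak solution of \eqref{lp} with $(m,v,p,\dot Z)\in L^2$ and $\dot\zeta\in H^1$, and every $n\neq0$, one has $\dot\zeta_n=0$ and $\phi_n\equiv0$.
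\end{lemma}

\begin{proof}
The function $\bar\omega$ has a single zero $r_A\in(r_s,r_2)$, which is simple. On $[r_s,r_A)$ we have $a>0$ and $\bar\omega>0$. Since $v\in L^2$, also $\phi_n/\bar\omega\in L^2$. If $\phi_n(r_s)\ne0$, Lemma \ref{comp} gives $|\phi_n|\ge|\phi_n(r_s)|$ on $[r_s,r_A)$, which is impossible. So $\dot\zeta_n=0$, and $\phi_n=m_n=0$ on $[r_s,r_A]$.

For $r>r_A$, \eqref{ode} gives $|\phi_n(r)|\le C(r-r_A)\sup_{[r_A,r]}|m_n|$. Hence $|m_n'(r)|\le C\sup_{[r_A,r]}|m_n|$. By Gronwall's inequality, $m_n$ and $\phi_n$ vanish there too.
\end{proof}

For $k_4<k<k_6$ we have $\bar\omega<0$ on $[r_s,r_2]$, so \eqref{ode} is regular. For $n\in\pi\mathbb N$ we consider the mode $\cos nx_3$, which is even across the walls and has $\lambda_n=n^2$. Let $(\phi,m)$ be the solution with $\phi(r_s)=1$, and put $\mathcal D_n(k)=\phi'(r_2)$.

\begin{lemma}\label{res}
The zeros of the functions $\mathcal D_n$, $n\in\pi\mathbb N$, are dense in $(k_4,k_6)$.
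\end{lemma}

\begin{proof}
Let $J\subset(k_4,k_6)\setminus\{k_5\}$ be a compact interval of positive length. All constants below are uniform for $k\in J$. With $V,N$ as in Lemma \ref{pos},
\[
a=\bar j(|N|-k),\qquad |\bar\omega|=\bar j(k-V),
\]
and $|N|'<0$ by \eqref{NV}. Thus $a(r_s)>0$ and $a(r_2)\ne0$. If $k<k_5$, then $a>0$ throughout. If $k>k_5$, then $a$ has one zero $r_c\in(r_s,r_2)$, which is simple.

\textbf{Step 1.} Let $(G,H)$ solve
\[
G'=nH/|\bar\omega|,\qquad H'=-naG,\qquad G(r_2)=0,\quad H(r_2)=-n .
\]
By \eqref{ode}, $(mH/n+\phi G)'=bG$. Integration gives $m(r_2)=-G(r_s)-\int_{r_s}^{r_2}bG$, and therefore
\begin{equation}\label{Dn}
\mathcal D_n=b(r_2)-a(r_2)\Big(G(r_s)+\int_{r_s}^{r_2}bG\,\dd r\Big).
\end{equation}

\textbf{Step 2.} Let $E=(G^2+H^2)^{1/2}(r_s)$. We claim that, for large $n$,
\begin{equation}\label{GE}
n\le CE,\qquad \Big|\int_{r_s}^{r_2}bG\,\dd r\Big|\le CEn^{-1/3}.
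\end{equation}
The function $\mathcal E=a|\bar\omega|G^2+H^2$ satisfies $\mathcal E'=(a|\bar\omega|)'G^2$. This is nonpositive near $r_c$, and it is at most $C\mathcal E$ on the rest of $\{a>0\}$. Hence
\[
|H|\le CE,\qquad |G|\le CEa^{-1/2}\qquad\text{on }\{a>0\}.
\]
If $k<k_5$, both claims follow at once, the second by writing $bG=-bH'/(na)$ and integrating by parts.

Let $k>k_5$, and put $\varrho=n^{-2/3}$. The same integration by parts bounds the integral over $[r_s,r_c-\varrho]$ by $CE/(n\varrho)$. The integral over $[r_c-\varrho,r_c]$ is at most $CE\sqrt\varrho$.

On $[r_c,r_2]$ we have $a\le0$. Starting from $r_2$, we see that $G$ and $-H$ are nonnegative and decreasing there. So $n\le|H|\le|H(r_c)|\le CE$ on this interval, and $n\int_{r_c}^{r_2}|a|G\le CE$. By monotonicity, $G(r)\le CE/(n(r-r_c)^2)$. Since $|G'|\le CnE$, also
\[
G(r)\le G(r_c)\le|G(r_c-\varrho)|+CnE\varrho\le CEn^{1/3}\qquad(r_c\le r\le r_2).
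\]
We use the last bound for $r-r_c\le\varrho$, and the previous one otherwise. This gives $\int_{r_c}^{r_2}G\le CEn^{-1/3}$, and proves \eqref{GE}.

\textbf{Step 3.} By Sturm comparison on short subintervals, for each fixed $k$ the number of zeros of $G$ in $(r_s,r_2)$ is
\[
\frac n\pi\int_{r_s}^{r_2}\Big(\frac{\max\{|N|-k,0\}}{k-V}\Big)^{1/2}\dd r+o(n).
\]
The integral is strictly decreasing in $k$. The polar angle of $(H,G)$, continued from $r_2$ to $r_s$, depends continuously on $k$. It crosses the multiples of $\pi$ in one direction only, at the zeros of $G$.

So, for large $n$, its value at $r_s$ changes by more than $2\pi$ as $k$ runs through $J$. In particular, $G(r_s)/E$ takes both values $1$ and $-1$. By \eqref{Dn} and \eqref{GE}, $\mathcal D_n$ changes sign on $J$.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{T1} and \ref{T2}]
Let $\mathcal K$ be the union of $(k_3,k_4)$ and the zeros in Lemma \ref{res}. It is dense in $[k_3,k_6]$. Since $p=-\bar j\p_r\phi$, Lemmas \ref{alf} and \ref{res} show the following. For each $k\in\mathcal K$ there is $n\in\pi\mathbb N$, $n>0$, such that \eqref{lp} has no $C^1$ solution with $p(r_2,\cdot)=\cos nx_3$.

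Suppose that (P1) with $k<k_1$, or (P2) with $k_1<k<k_2$, is well posed at some $k\in[k_3,k_6]$. Choose $k'\in\mathcal K$ in the same upstream range, so close to $k$ that its background solution $\bar\cU'$ is the solution in Definition \ref{wp}(a) for its own data. Add $\epsilon\cos nx_3$ to the exit total pressure of $\bar\cU'$.

By (b), the corresponding solutions satisfy $\|\cU_\epsilon-\bar\cU'\|_1\le C\epsilon$. By Proposition \ref{up}, their upstream parts equal that of $\bar\cU'$ for small $\epsilon$. Now $\epsilon^{-1}(\Psi_{+,\epsilon}-\bar\Psi'_+)\circ\Phi_\epsilon$ and $\epsilon^{-1}\zeta_\epsilon$ are bounded in $C^{1,\alpha}$ and $C^{2,\alpha}$, respectively. A subsequence converges in $C^1$. The limit solves \eqref{lp} for $k'$, with $p(r_2,\cdot)=\cos nx_3$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
In the given range, $\bar d>0$ on $[r_s,r_2]$ and $\mu(r_s)<0<\mu(r_2)$. Suppose that there are solutions $\cU^i$ with $\Psi_-^i=\bar\Psi_-$ and $\|\cU^i-\bar\cU\|_1\to0$, none of which is cylindrically symmetric.

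Let $r^i$ be the mean of $\xi^i$, and put $\zeta^i=\xi^i-r^i$. Let $\bar\Psi^i$ be the radial subsonic flow behind a shock at $r=r^i$. The deviation $Y^i=(p^i,v^i,z^i)$ of $\Psi^i_+$ from $\bar\Psi^i$ tends to zero in $C^1$. It solves the system \eqref{sym} formed around $\bar\Psi^i$. The positivity in Lemma \ref{pos} is an open condition, so \eqref{L2} holds on $\{\xi^i<r<r_2\}$, uniformly for large $i$.

By Lemma \ref{RH}, the trace of $Y^i$ on the front is a smooth function of $(r^i,\zeta^i,\nabla\zeta^i)$ which vanishes when $\zeta^i=\nabla\zeta^i=0$. It therefore satisfies the boundary conditions in \eqref{lp} up to an error $o(1)(|\zeta^i|+|\nabla\zeta^i|)$. In particular, on the front,
\[
|(p^i,z^i)|\le C|\zeta^i|+o(1)|\nabla\zeta^i|,\qquad |\nabla\zeta^i|\le C(|v^i|+|\zeta^i|).
\]
With \eqref{L2}, this gives
\[
\|Y^i\|_{L^2}+\|\zeta^i\|_{H^1}\le C\|\zeta^i\|_{L^2}.
\]
If $\zeta^i=0$, then $Y^i=0$ and $\cU^i$ is symmetric. So $\zeta^i\neq0$, and we divide by $\|\zeta^i\|_{L^2}$.

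Along a subsequence, the normalized $Y^i$ and their traces converge weakly in $L^2$. The normalized $\zeta^i$ converge weakly in $H^1$, and strongly in $L^2$, to a function $\dot\zeta$ with mean zero and $\|\dot\zeta\|_{L^2}=1$. The coefficients of \eqref{sym} converge in $C^1$ to those of the background. We can therefore pass to the limit in the weak formulation, boundary terms included, and obtain a weak solution of \eqref{lp}.

By Lemma \ref{alf}, $\dot\zeta_n=0$ for all $n\ne0$. Hence $\dot\zeta=0$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, II}, Comm. Pure Appl. Math., 12 (1959), pp.~623--727; 17 (1964), pp.~35--92.

\bibitem{BS} S.~Benzoni-Gavage and D.~Serre, \emph{Multidimensional Hyperbolic Partial Differential Equations}, Oxford University Press, 2007.

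\bibitem{BD} D.~G. Bourgin and R.~Duffin, \emph{The Dirichlet problem for the vibrating string equation}, Bull. Amer. Math. Soc., 45 (1939), pp.~851--858.

\bibitem{Chu} C.~K. Chu, \emph{Magnetohydrodynamic nozzle flow with three transitions}, Phys. Fluids, 5 (1962), pp.~550--559.

\bibitem{Con} P.~Constantin, \emph{An Eulerian-Lagrangian approach for incompressible fluids: local theory}, J. Amer. Math. Soc., 14 (2001), pp.~263--278.

\bibitem{CF} R.~Courant and K.~O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{FK} S.~A.~E.~G. Falle and S.~S. Komissarov, \emph{On the inadmissibility of non-evolutionary shocks}, J. Plasma Phys., 65 (2001), pp.~29--58.

\bibitem{FT} H.~Freist\"uhler and Y.~Trakhinin, \emph{On the viscous and inviscid stability of magnetohydrodynamic shock waves}, Phys. D, 237 (2008), pp.~3030--3037.

\bibitem{Fr} K.~O. Friedrichs, \emph{Symmetric positive linear differential equations}, Comm. Pure Appl. Math., 11 (1958), pp.~333--418.

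\bibitem{Grad} H.~Grad, \emph{Reducible problems in magneto-fluid dynamic steady flows}, Rev. Modern Phys., 32 (1960), pp.~830--847.

\bibitem{LXY} J.~Li, Z.~Xin and H.~Yin, \emph{Transonic shocks for the full compressible Euler system in a general two-dimensional de Laval nozzle}, Arch. Ration. Mech. Anal., 207 (2013), pp.~533--581.

\bibitem{LiuXY} L.~Liu, G.~Xu and H.~Yuan, \emph{Stability of spherically symmetric subsonic flows and transonic shocks under multidimensional perturbations}, Adv. Math., 291 (2016), pp.~696--757.

\bibitem{Mo} C.~B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. II. Analyticity at the boundary}, Amer. J. Math., 80 (1958), pp.~219--237.

\bibitem{RM} J.~B. Rauch and F.~J. Massey, \emph{Differentiability of solutions to hyperbolic initial-boundary value problems}, Trans. Amer. Math. Soc., 189 (1974), pp.~303--318.

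\bibitem{W} S.~Weng, \emph{Three dimensional spherical transonic shock in a hemispherical shell}, arXiv:2503.14886.

\bibitem{WX} S.~Weng and Z.~Xin, \emph{Existence and stability of cylindrical transonic shock solutions under three dimensional perturbations}, arXiv:2304.02429.

\bibitem{WX2} S.~Weng and Z.~Xin, \emph{Some three dimensional smooth transonic flows for the steady Euler equations with an external force}, arXiv:2404.18110.

\bibitem{WY} S.~Weng and W.~Yang, \emph{On three dimensional steady super-Alfv\'enic magnetohydrodynamics shocks with aligned fields}, arXiv preprint, October 2025.

\bibitem{WY2} S.~Weng and W.~Yang, \emph{Steady super-Alfv\'enic MHD shocks with aligned fields in two-dimensional almost flat nozzles}, arXiv:2510.25374.

\bibitem{WZ} S.~Weng and Y.~Zhou, \emph{Three-dimensional steady transonic shocks for the relativistic Euler equations}, arXiv:2609.09522.

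\bibitem{ZZ} Z.~Zhang and Y.~Zhou, \emph{Structural stability of cylindrical transonic shocks to the three-dimensional Zeldovich-von Neumann-D\"oring combustion equations}, arXiv:2610.25614.

\end{thebibliography}

\end{document}
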